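# The Plücker formula for Mukai flops follows from the projection formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leung's Plücker type formula compares intersection numbers of Lagrangian subvarieties before and after a Mukai flop. Its proof by Cao and Leung uses the Kawamata–Namikawa equivalence of derived categories and Riemann–Roch. We prove it in a few lines, and in greater generality, from the projection formula and the localization sequence. The same argument treats Mukai's elementary modification along a projective bundle.

## 1. The theorem and previous work

Let $M$ be a smooth projective variety of dimension $2n$. Let $P\cong\mathbb P^n$ be a subvariety with normal bundle $T^*P$; this condition on the normal bundle is automatic if $M$ is hyperkähler. The exceptional divisor $E$ of the blow-up $\pi:W\to M$ along $P$ is the incidence variety in $P\times P'$, where $P'$ is the dual projective space. The *Mukai flop* [Muk] is obtained by contracting $E$ onto $P'$:
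$$
M\xleftarrow{\ \pi\ }W\xrightarrow{\ \pi'\ }M'.
$$
These maps identify $M\setminus P$ with $M'\setminus P'$. If $C\subset M$ is an $n$-dimensional subvariety not containing $P$, its *Legendre transform* $C^\vee$ is the closure of $C\setminus P$ in $M'$.

The main theorem of [L1] is the following.

**Plücker formula.** *Let $M$ and $M'$ be projective hyperkähler manifolds related by a Mukai flop along $P$. For Lagrangian subvarieties $C_1,C_2\subset M$ not containing $P$,*
$$
C_1\cdot C_2+\frac{(C_1\cdot P)(C_2\cdot P)}{(-1)^{n+1}(n+1)}
=C_1^\vee\cdot C_2^\vee+\frac{(C_1^\vee\cdot P')(C_2^\vee\cdot P')}{(-1)^{n+1}(n+1)}. \tag{1}
$$

### Previous work

Leung [L1] gives a heuristic for (1) and defers the proof to [L2]. That paper treats conormal varieties in $T^*\mathbb P^n$. It relies on $R\pi'_*L\pi^*$ being an equivalence of derived categories, which turned out to be false [K, N].

Cao and Leung [CL, Theorem 1.1] gave a rigorous proof, valid for half-dimensional subvarieties of any projective manifolds related by a Mukai flop with $n\ge2$. It is the simplest complete proof I know of. It has three steps:

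1. Invoke the theorem of Kawamata [K] and Namikawa [N] that the reducible correspondence $W\cup(P\times P')$ induces an equivalence $\Psi:D^b(M)\to D^b(M')$.
2. Apply Riemann–Roch to the resulting isomorphisms of Ext groups.
3. Compute the leading Chern characters of $\Psi(\mathcal O_P)$ and $\Psi(\mathcal O_{C_i})$.

There are also comparison theorems for the whole cohomology ring or Chow motive under a Mukai flop. They are due to Hu–Zhang [HZ], Lee–Lin–Wang [LLW] and Riess [R], among others.

### What is new

The earlier arguments first construct a map from $M$ to $M'$ that preserves a pairing, and nearly all the difficulty lies there. We show that this step can be omitted. It is enough that $\pi'_*\pi^*$ and $\pi_*\pi'^*$ are *adjoint*, and this is the projection formula.

The proof in §2 uses no derived categories, Riemann–Roch, deformations or blow-up formula, and no computation on $E$. The geometry of $P$ enters only through the number $P\cdot P$. As a result, the formula holds for arbitrary, possibly singular, irreducible half-dimensional centres of nonzero self-intersection.

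Section 2 is the complete proof of (1). Section 3 derives the other forms of (1) stated in [L1]. Section 4 treats projective bundles, for which [L1] announces a formula without proof.

Several ingredients have precedents. Making a cycle orthogonal to the exceptional locus is Mumford's device for normal surfaces [Mum], extended to semismall resolutions in [dCM]. It is also the basis of Leung's heuristic. The observation that error terms supported on the centre are multiples of its class is used in [L2, CL]. A related projection formula computation for ordinary flops appears in [LLW, §2.1].

## 2. The proof

Write $A_d(X)$ for the Chow group of $d$-dimensional cycles with rational coefficients. On a smooth projective variety, $x\cdot y\in\mathbb Q$ denotes the intersection number of classes of complementary dimension. We use three textbook facts.

* **Localization** [F, Proposition 1.8]. For $Z\subset X$ closed, the sequence $A_d(Z)\to A_d(X)\to A_d(X\setminus Z)$ is exact. In particular, if $Z$ is irreducible of dimension $d$, a class in $A_d(X)$ that vanishes on $X\setminus Z$ is a multiple of $Z$.
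* **Projection formula** [F, Propositions 1.7 and 8.3]. For a morphism $f$ of smooth projective varieties, $f_*x\cdot y=x\cdot f^*y$. Both $f_*$ and $f^*$ commute with restriction over open subsets of the target.
* **Self-intersection formula** [F, Corollary 6.3]. For an embedding $i$ of smooth varieties with normal bundle $N$ of rank $k$, we have $i^*i_*x=c_k(N)\cap x$.

**Theorem 1.** *Let $M\xleftarrow{\pi}W\xrightarrow{\pi'}M'$ be morphisms of smooth projective varieties of dimension $2n$ over an algebraically closed field. Let $P\subset M$ and $P'\subset M'$ be irreducible $n$-dimensional subvarieties with $P\cdot P\ne0$ and $P'\cdot P'\neq0$. Assume that $\pi^{-1}(P)=\pi'^{-1}(P')=:E$, and that $\pi$ and $\pi'$ map $U=W\setminus E$ isomorphically onto $M\setminus P$ and $M'\setminus P'$.*

*If $x,y\in A_n(M)$ and $x',y'\in A_n(M')$ satisfy $x|_U=x'|_U$ and $y|_U=y'|_U$, then*
$$
x\cdot y-\frac{(x\cdot P)(y\cdot P)}{P\cdot P}
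=x'\cdot y'-\frac{(x'\cdot P')(y'\cdot P')}{P'\cdot P'}. \tag{2}
$$

*Proof.* Adding a multiple of $P$ to $x$, or a multiple of $P'$ to $y'$, changes neither the hypotheses nor either side of (2). So we may assume that $x\cdot P=0$ and $y'\cdot P'=0$, and we must show that $x\cdot y=x'\cdot y'$.

The classes $y$ and $\pi_*\pi'^*y'$ agree on $U$, so they differ by a multiple of $P$. Likewise $x'$ and $\pi'_*\pi^*x$ differ by a multiple of $P'$. Hence, by the projection formula,
$$
x\cdot y\;=\;x\cdot\pi_*\pi'^*y'\;=\;\pi^*x\cdot\pi'^*y'\;=\;\pi'_*\pi^*x\cdot y'\;=\;x'\cdot y'.\qquad\blacksquare
$$

*Proof of the Plücker formula.* For a Mukai flop, the self-intersection formula gives
$$
P\cdot P=P'\cdot P'=\deg c_n(T^*\mathbb P^n)=(-1)^n(n+1).
$$
By definition, $C_i$ and $C_i^\vee$ agree on $U$. So (2), with $(x,y,x',y')=(C_1,C_2,C_1^\vee,C_2^\vee)$, is (1). $\blacksquare$

The hyperkähler and Lagrangian hypotheses were not used, so this also proves [CL, Theorem 1.1] in full.

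**Remarks.**

(a) The proof works unchanged for compact complex manifolds. Replace $A_n$ by $H^{2n}(-;\mathbb Q)$, and use the exact sequence $H_{2n}(P)\to H^{2n}(M)\to H^{2n}(M\setminus P)$ for localization. Thus (1) also holds when the flop is not projective, or not even Kähler.

(b) For a Mukai flop with $n\ge2$, the map $\pi'_*\pi^*$ is not an isometry. A fibre of $E\to P'$ is a hyperplane $H\subset P$, and the excess normal bundle of $\pi$ restricts to $T^*H$ on it. So [F, Proposition 6.7(a)] gives $\pi'_*\pi^*P=(-1)^{n-1}nP'$. The proof above is insensitive to this coefficient.

## 3. The other forms of the formula

From now on we work over $\mathbb C$.

### The normalized Legendre transformation

For a Mukai flop, Leung defines
$$
\mathcal L(C)=C^\vee+\frac{C\cdot P+(-1)^{n+1}\,C^\vee\cdot P'}{n+1}\,P',
\qquad \mathcal L(P)=(-1)^nP'.
$$
Extend $\mathcal L$ linearly to all $n$-cycles.

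**Corollary 2.** *For all $n$-cycles $x,y$ on $M$, we have $\mathcal L(x)\cdot\mathcal L(y)=x\cdot y$.*

*Proof.* Put $e=(-1)^n(n+1)$, and let $x'$ be any cycle on $M'$ that agrees with $x$ on $U$. Both cases of the definition read
$$
\mathcal L(x)=\Big(x'-\frac{x'\cdot P'}{e}P'\Big)+(-1)^n\,\frac{x\cdot P}{e}\,P'.
$$
The bracket is orthogonal to $P'$. Hence $\mathcal L(x)\cdot\mathcal L(y)$ is the right side of (2) plus $(x\cdot P)(y\cdot P)/e$. By (2), this equals $x\cdot y$. $\blacksquare$

### Projectively dual varieties

For an irreducible subvariety $S\subset P=\mathbb P(V)$, let $C_S\subset T^*P$ be its conormal variety and $S^\vee\subset P'$ its dual variety.

**Corollary 3.** *Suppose that $S_1,S_2\subset P$ are transverse, in the sense that $C_{S_1}\cap C_{S_2}$ lies in the zero section. Suppose the same of $S_1^\vee,S_2^\vee$. Then (1) holds with $C_i=C_{S_i}$ and $C_i^\vee=C_{S_i^\vee}$, the intersection numbers being taken in $T^*P$ and $T^*P'$.*

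*Proof.* Let $\ell$ and $H$ range over lines and hyperplanes in $V$, and $[A:t]$ over $\mathbb P(\operatorname{End}V\oplus\mathbb C)$. Set
$$
\begin{aligned}
M&=\{(\ell,[A:t]):\operatorname{im}A\subset\ell\subset\ker A\},\\
M'&=\{(H,[A:t]):\operatorname{im}A\subset H\subset\ker A\},\\
W&=\{(\ell,H,[A:t]):\operatorname{im}A\subset\ell\subset H\subset\ker A\}.
\end{aligned}
$$
Then $M$ and $M'$ are the projective completions of $T^*P$ and $T^*P'$, with zero sections $\{A=0\}$. The variety $W$ is a $\mathbb P^1$-bundle over the incidence variety. Where $A\ne0$, we have $\ell=\operatorname{im}A$ and $H=\ker A$, so Theorem 1 applies.

The classical biduality theorem [GKZ, Chapter 1, Theorem 1.1] says that $C_S$ and $C_{S^\vee}$ agree where $A\neq0$. Conormal varieties are conical, so transversality implies that their closures do not meet at $t=0$. The zero sections also avoid $t=0$. Thus every intersection number in (1) equals the corresponding number for the closures, and (2) gives the result. $\blacksquare$

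## 4. Elementary modifications along projective bundles

Let $M$ be a projective manifold of dimension $2n$ with a holomorphic symplectic form $\Omega$. Let $i:D\hookrightarrow M$ be a submanifold of codimension $k$ which is a $\mathbb P^k$-bundle $p:D\to B$. Here $B$ is smooth and projective of pure dimension $2(n-k)$, and may be disconnected.

The space $\mathbb P^k$ has no nonzero holomorphic 1-forms or 2-forms, and the fibres of $p$ have trivial normal bundle in $D$. So $T_{D/B}$ is $\Omega$-orthogonal to $T_D$. Comparing ranks gives
$$
T_{D/B}=T_D^{\perp},\qquad N_{D/M}\cong T^*_{D/B}. \tag{3}
$$

Mukai's elementary modification $M'$ [Muk] replaces $D$ by the dual bundle $p':D'\to B$, with normal bundle $T^*_{D'/B}$. We assume that $M'$ is projective. There is again a common blow-up $M\xleftarrow{\pi}W\xrightarrow{\pi'}M'$, and $p\pi=p'\pi'$ on its exceptional divisor $E$. The transform $C^\vee$ is the closure of $C\setminus D$ in $M'$.

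Define
$$
r=p_*i^*:A_n(M)\to A_{n-k}(B),\qquad s=i_*p^*:A_{n-k}(B)\to A_n(M),
$$
and define $r',s'$ likewise for $M'$. Put $e=(-1)^k(k+1)$. The projection and self-intersection formulas give
$$
s\beta\cdot x=\beta\cdot rx,\qquad rs\beta=e\beta, \tag{4}
$$
and the same identities hold for $r',s'$.

**Theorem 4.** *For Lagrangian subvarieties $C_1,C_2\subset M$ with no component in $D$,*
$$
C_1\cdot C_2-\frac{rC_1\cdot rC_2}{e}
=C_1^\vee\cdot C_2^\vee-\frac{r'C_1^\vee\cdot r'C_2^\vee}{e}. \tag{5}
$$

The Lagrangian hypothesis is used only through the following standard bound.

**Lemma 5.** *If $C\subset M$ is Lagrangian, then $\dim p(C\cap D)\le n-k$.*

*Proof.* Let $Y$ be an irreducible component of $C\cap D$. The form $\Omega$ pulls back to zero on a resolution of $C$, and some subvariety of that resolution dominates $Y$. By generic smoothness, $T_zY$ is isotropic for general $z\in Y$.

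Let $K=\ker dp_z$. By (3), the space $T_zY+K$ is also isotropic, so its dimension is at most $n$. Therefore
$$
\dim p(Y)=\dim(T_zY+K)-k\le n-k.\qquad\blacksquare
$$

*Proof of Theorem 4.* We use one more textbook fact [F, §8.1]. The pull-back of a cycle is defined as a class on the preimage of its support, compatibly with restriction to open sets. Put $\Phi=\pi'_*\pi^*$ and $\Phi'=\pi_*\pi'^*$.

If $T\subset B$ is closed and $\dim T\le n-k$, then every $n$-cycle supported on $p'^{-1}(T)$ is a combination of components of $p'^{-1}(T)$. Its class therefore lies in $\operatorname{im}s'$. We apply this twice.

* For an $(n-k)$-cycle $\beta$ with support $T$, the class $\Phi(s\beta)$ is represented on $p'^{-1}(T)$. Hence $\Phi(\operatorname{im}s)\subset\operatorname{im}s'$.
* Let $C$ be $C_1$ or $C_2$, with strict transform $\widetilde C\subset W$. Put
$$T=p(C\cap D)=p\pi(\widetilde C\cap E)=p'(C^\vee\cap D').$$
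The class $\pi^*C-\widetilde C$ is represented on $\pi^{-1}(C\cap D)$, so $\Phi C-C^\vee$ is represented on $p'^{-1}(T)$. By Lemma 5, $\Phi C-C^\vee\in\operatorname{im}s'$.

Symmetrically, $\Phi'(\operatorname{im}s')\subset\operatorname{im}s$ and $\Phi'C^\vee-C\in\operatorname{im}s$.

Now argue as in Theorem 1. Put
$$
x=C_1-\tfrac1e\,srC_1,\qquad y'=C_2^\vee-\tfrac1e\,s'r'C_2^\vee .
$$
By (4), $x$ is orthogonal to $\operatorname{im}s$ and $y'$ is orthogonal to $\operatorname{im}s'$. We have shown that $\Phi'y'-C_2\in\operatorname{im}s$ and $\Phi x-C_1^\vee\in\operatorname{im}s'$. Hence
$$
x\cdot C_2=x\cdot\Phi'y'=\Phi x\cdot y'=C_1^\vee\cdot y'.
$$
By (4), this is (5). $\blacksquare$

As in Corollary 2, it follows from (4) and (5) that the assignment
$$
\mathcal L(C)=C^\vee+\tfrac1e\,s'\big((-1)^krC-r'C^\vee\big),\qquad \mathcal L(s\beta)=(-1)^ks'\beta
$$
preserves intersection numbers. This covers all Lagrangian cycles, since by Lemma 5 a Lagrangian contained in $D$ has the form $s\beta$.

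### Comparison with the formula announced by Leung

The formula in [L1, §4.2.3] asserts that the intersection number of the classes
$$
C_i-\frac{C_i\cdot C_i^{\rm proj}}{C_i^{\rm proj}\cdot C_i^{\rm proj}}\;C_i^{\rm proj}\qquad(i=1,2) \tag{6}
$$
equals its counterpart on $M'$. Here $C^{\rm proj}=p^{-1}(C^{\rm red})$, where the *reduction* $C^{\rm red}$ is the closure of $p(C^{\rm sm}\cap D)$. The denominators must be nonzero for the statement to make sense. In each of the following cases, the assertion is exactly (5).

* *The reductions are counted with intersection multiplicities*, so that $C^{\rm proj}=srC$, and likewise on $M'$. Then (4) shows that the fraction in (6) is $1/e$.
* *Each set $T=p(C_i\cap D)$ is irreducible of dimension $n-k$ and equals $C_i^{\rm red}$.* Then $rC_i=mT$ for some $m$, and the fraction is $m/e$. So (6) is again $C_i-\frac1e srC_i$, and likewise on $M'$.

For reducible reductions, the multiplicities cannot be dropped in general. The following example has a disconnected base $B$.

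**Example 6.** Let $X\subset\mathbb P^3$ be a smooth quartic whose lines are $L_1,\dots,L_N$, with $N\ge2$. Let $M=X^{[2]}$. Beauville's birational involution of $M$ is the flop along the disjoint planes $P_j=L_j^{[2]}$ ([B]; see also [L1, §4.2.2]). Here $n=k=2$, $e=3$, and $B$ consists of $N$ points.

Let $h$ be the hyperplane class of $X$, and take a general curve $\Gamma\in|dh+L_1|$ with $d\gg0$. It is smooth and meets each $L_j$ transversally in $m_j\ge2$ points, with $m_1=d-2<d\le m_2$. The Lagrangian surface $C=\Gamma^{[2]}$ meets $P_j$ transversally in $a_j=\binom{m_j}{2}$ points, and $a_1\ne a_2$.

The strict transform $\widetilde C$ is the blow-up of $C$ at these points. Each exceptional curve over $P_j$ maps isomorphically onto a line in $P_j'$. By the excess intersection formula [F, Theorem 6.3], it contributes
$$
\deg\big(T^*\mathbb P^2|_{\rm line}\big)-(-1)=-2
$$
to $C^\vee\cdot P_j'$. Hence $C^\vee\cdot P_j'=-2a_j$, and Theorem 4 gives
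$$
C^\vee\cdot C^\vee-C\cdot C=\sum_j a_j^2 .
$$
Using (6) with the reduced cycles $\sum_jP_j$ and $\sum_jP'_j$ would instead give $\frac1N(\sum_ja_j)^2$. This is strictly smaller, by the Cauchy–Schwarz inequality.
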